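\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{nnthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{{\mathcal R}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\parskip=\medskipamount

\title{Embedding Orders into Definite Quaternion Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R52; Secondary 11E20, 11Y16, 68Q17}
\keywords{Order, quaternion algebra, embedding, selectivity, NP-completeness}

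\begin{document}

\begin{abstract}
Class field theory determines which maximal orders of a central simple algebra over a number field contain a copy of a given commutative order, provided that the algebra is not a totally definite quaternion algebra. In this paper we show that no efficiently verifiable criterion can cover the excluded case, unless the polynomial hierarchy collapses. Let $\R$ be a maximal order in the definite quaternion algebra over $\Q$ of prime discriminant $p$. We prove that deciding whether the ring of integers of discriminant $-D$ embeds into $\R$ is NP-complete under randomized reductions, and that it remains so for $D=p^{\alpha+o(1)}$, for any rational $\alpha$ with $1\le\alpha\le2$. The exponent $1$ is best possible. It follows that recognizing a root of a Hilbert class polynomial modulo $p$ is NP-hard. In the opposite direction, we prove under the generalized Riemann hypothesis that once $\log D\ge C(\log p)^2$, an embedding into any prescribed maximal order can be found in polynomial time, given oracles for factoring and discrete logarithms, and hence in quantum polynomial time.
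\end{abstract}

\maketitle

\section{Introduction}

Whether a commutative order can be embedded into a given maximal order of a central simple algebra is a question which goes back to the 1930s. For most algebras it has been answered by class field theory. This paper concerns the algebras for which it has not, and we start by recalling how they came to be left out.

Chevalley \cite{Chevalley} treated the ring of integers of a maximal subfield of a matrix algebra. Chinburg and Friedman \cite{CF} treated all quadratic orders in quaternion algebras satisfying the Eichler condition, and called an order \emph{selective} if it embeds into some maximal orders but not into all. Linowitz and Shemanske \cite{LS} obtained the corresponding theorem in odd prime degree, and Arenas-Carmona \cite{AC} then removed the restriction on the degree.

\begin{nnthm}
Let $B$ be a central simple algebra over a number field $K$, other than a totally definite quaternion algebra, and let $\Omega\subset B$ be a commutative $\O_K$-order. There is an abelian extension $F/K$ such that $\Omega$ embeds into a maximal order of $B$ exactly when a certain Artin symbol attached to that order is trivial on $F$. This happens for one out of every $[F:K]$ isomorphism classes.
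\end{nnthm}

For a totally definite quaternion algebra the same theory sees only spinor genera (see Chapter 31 of \cite{Voight}). Already over $\Q$ this loses everything. Let $B_p$ be the quaternion algebra ramified at a prime $p$ and at infinity. Its maximal orders fall into about $p/24$ isomorphism classes, which form a single spinor genus. The quadratic order $\Omega_D$ of fundamental discriminant $-D$ embeds into at least one of them exactly when $p$ does not split in $\Q(\sqrt{-D})$. What is known about a prescribed class comes from analysis instead \cite{Duke88,Duke05,EOY}.

\begin{nnthm}
There are absolute constants $c$ and $C$ such that if $-D$ is fundamental, $p$ does not split in $\Q(\sqrt{-D})$, and $D>cp^C$, then $\Omega_D$ embeds into every maximal order of $B_p$.
\end{nnthm}

This leaves two questions. Is there a criterion for smaller $D$, where selectivity does occur? And for large $D$, can the embedding be found? By Deuring's correspondence these are also questions about endomorphisms of supersingular elliptic curves, and in that form they have become prominent in cryptography \cite{Wes22}. Arpin, Clements, Dartois, Eriksen, Kutas and Wesolowski \cite{Arpin} formulated the Quaternion Order Embedding Problem and the Decision Orienting Problem, and gave an algorithm for the former which is efficient for $D=O(p)$. Eriksen and Leroux \cite{EL} reached $D=O(p^{4/3})$ on average. For large $D$ their best heuristic running time is $O(p^{1/3})$.

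In this paper we answer the first question in the negative, and the second in the affirmative for $D$ of quasi-polynomial size in $p$. The main result, Theorem~\ref{thm:main}, describes three ranges.
\begin{compactenum}
\item If $D\le p(\log p)^{O(1)}$, all embeddings can be listed in polynomial time.
\item For any rational $\alpha\in[1,2]$ and any $\varepsilon>0$, deciding whether $\Omega_D$ embeds into a given maximal order is NP-complete under randomized reductions, even if $D$ is squarefree and lies within a factor $\exp((\log p)^\varepsilon)$ of $p^\alpha$.
\item If $-D$ is fundamental and $\log D\ge C(\log p)^2$, then under the generalized Riemann hypothesis an embedding can be found in quantum polynomial time.
\end{compactenum}
The first statement is essentially in \cite{Arpin,EL}, and is included because it shows that the second starts at the right place. The second is unconditional. It implies that no criterion with short certificates, such as one in terms of splitting of primes, can exist in the definite case unless the polynomial hierarchy collapses. It also shows that the range $p^{4/3}$ cannot be reached for all maximal orders unless NP has randomized polynomial time algorithms.

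Both new statements rest on one observation. Write an element of trace zero as $a\theta+zj$, where $\theta$ generates an imaginary quadratic field containing $z$. Replacing a prime factor of $z$ by its complex conjugate does not change the norm of the element, but it changes the maximal orders to which the element belongs. Choosing which factors to conjugate is a subset sum problem. For $D$ between $p$ and $p^2$, we show that $a$ can be forced and that every subset sum problem arises. For large $D$ we are free to choose $a$, and we choose it so that the subset sum problem is solved by a binary expansion.

The encoding of subset sums by quadratic equations goes back to Manders and Adleman \cite{MA}. Closest to our second statement is the work of Sardari \cite{Sardari}, who used conjugation of Gaussian primes to show that sums of two squares with congruence conditions give an NP-complete problem. Subset sums also appear in Mamah's algorithms for binary forms \cite{Mamah}. In the proof of the third statement, the auxiliary maximal order and the connecting ideal of prime norm are taken from the method of Kohel, Lauter, Petit and Tignol \cite{KLPT}, as analyzed by Wesolowski \cite{Wes21}. That method uses all four variables of the norm form, whereas here the trace is prescribed and only three are available.

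We do not determine the cost of finding an embedding when $D$ lies between $p^2$ and $\exp(C(\log p)^2)$.

\section{Local Results}

We collect here four computations which are needed later. The first concerns adjacent vertices in the tree of maximal orders of $M_2(\Q_\ell)$.

\begin{lemma}\label{lem:tree}
Let $J$ be an integral left ideal of $M_2(\Z_\ell)$ of reduced norm $\ell$. There is a line $\lambda\subset\F_\ell^2$ such that $x\in M_2(\Z_\ell)$ lies in the right order of $J$ if and only if its reduction preserves $\lambda$. If $k\subset M_2(\F_\ell)$ is a subfield of order $\ell^2$, then $k^\times/\F_\ell^\times$ permutes the lines simply transitively.
\end{lemma}

\begin{proof}
The ideal $J$ consists of the matrices whose reduction annihilates some fixed line $\lambda$. Hence $Jx\subset J$ exactly when $x\lambda\subset\lambda$. The last assertion holds because $\F_\ell^2$ has dimension one over $k$.
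\end{proof}

\begin{lemma}\label{lem:order}
Let $N=3^m$ with $m\ge1$. The class of $g=1+6i$ in $(\Z[i]/N)^\times/(\Z/N)^\times$ has order $3^{m-1}$, and its inverse is the class of $\bar g$.
\end{lemma}

\begin{proof}
Suppose that $3\nmid s$ and $3\mid t$. Then $(s+ti)^3=(s^3-3st^2)+(3s^2t-t^3)i$ has real part prime to $3$, and its imaginary part has valuation one more than that of $t$. So the imaginary part of $g^{3^e}$ has valuation $e+1$. Finally $g\bar g=37$ is a unit modulo $N$.
\end{proof}

\begin{lemma}\label{lem:roots}
Let $f\in\Z[t]$ be a quadratic polynomial whose discriminant is fundamental. Then $f$ has at most two roots modulo any prime power.
\end{lemma}

\begin{proof}
Let $\delta$ be the discriminant and $c$ the leading coefficient. For no prime $\ell$ is $\delta/\ell^2$ an integer congruent to $0$ or $1$ modulo $4$. So $f$ is nonzero modulo $\ell$, and has at most two roots there. Simple roots lift uniquely. The identity $\delta=f'(t)^2-4cf(t)$ shows that a multiple root does not lift modulo $\ell^2$.
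\end{proof}

Now let $p$ be an odd prime, and let $-D<0$ be a fundamental discriminant with character $\chi$, such that $\chi(p)\ne1$. For a prime $d\equiv7\pmod 8$, let $\O$ denote the ring of integers of $\Q(\sqrt{-d})$. We call $(d,Q)$ an \emph{auxiliary pair} if
\[
\leg{-p}{d}=\leg{-D}{d}=1
\]
and $Q$ is a product of distinct primes $q\nmid 2dpD$, each of which is the norm of an element of $\O$ and has $\chi(q)=1$. By quadratic reciprocity $p$ is inert in $\O$, while $2$ splits. To such a pair we attach the ternary form
\begin{equation}\label{eq:F}
F(a,z)=da^2+4pQ|z|^2\qquad(a\in\Z,\ z\in\O).
\end{equation}
Its Gram matrix has determinant $(2dpQ)^2$. For $\ell\mid pQ$, let $\nu_\ell$ be the number of solutions of $da^2\equiv D\pmod\ell$. Comparing $\chi(\ell)$ with $\leg{-d}{\ell}$, we find that $\nu_\ell=2$, except that $\nu_p=1$ when $p\mid D$. Let
\[
\sigma_\ell=\lim_{e\to\infty}\ell^{-2e}\,\#\{(a,z)\bmod \ell^e : F(a,z)\equiv D \bmod{\ell^e}\}.
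\]

\begin{lemma}\label{lem:densities}
We have $\sigma_2\ge1$, $\sigma_d=2$, and $\sigma_\ell\ge\nu_\ell$ for $\ell\mid pQ$. For all other primes, $\sigma_\ell=(1-\ell^{-2})(1-\chi(\ell)/\ell)^{-1}$.
\end{lemma}

\begin{proof}
Over $\Z_2$ we may write $|z|^2=z_1z_2$. Choose $a\equiv D\pmod2$, so that $4\mid D-da^2$, and choose $z_1$ odd. Then there are four values of $z_2$ modulo $2^e$ which solve the congruence, giving $2^{2e}$ solutions.

Modulo $d$, the form is $4pQ$ times the square of a linear form. Both $Q$ and $pD$ are nonzero squares modulo $d$. So there are $2d^2$ solutions, all nonsingular.

If $\ell\mid pQ$ and $\ell\nmid D$, Hensel's lemma gives two values of $a$ for each $z$. If $p\mid D$, then $a=pa'$ and the equation becomes $4Q|z|^2=D/p-dpa'^2$. The right side is a unit and $p$ is inert, so $\sigma_p=1+1/p$.

At any other prime, $F$ is unimodular of square determinant. If $\ell\nmid D$, there are $\ell^2+\chi(\ell)\ell$ solutions modulo $\ell$, all nonsingular. If $\ell\mid D$, there are $\ell^2-1$ nonsingular solutions, and the zero solution does not lift since $\ell^2\nmid D$.
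\end{proof}

\section{Maximal Orders over the Rational Numbers}

From now on $p$ is an odd prime, $\R$ is a maximal order of $B_p$, and $nr$ and $tr$ denote the reduced norm and trace. For a discriminant $-D<0$ we put $L=\Q(\sqrt{-D})$, and let $\Omega_D\subset L$ be the order of that discriminant. The Gross lattice \cite{Gross} of $\R$ is
\[
\R^T=\{2x-tr(x):x\in\R\}.
\]
Taking the image of $\sqrt{-D}$ identifies the embeddings of $\Omega_D$ into $\R$ with the vectors of norm $D$ in $\R^T$. An embedding is optimal, that is, it extends to no larger order of $L$, exactly when the vector is primitive.

As input to an algorithm, $p$ and $D$ are written in binary, and $\R$ is given by the multiplication table of a $\Z$-basis. Algorithms may use random bits, and running times are expected running times. By GRH we mean the Riemann hypothesis for all Dedekind zeta functions.

\subsection{Embedding Numbers for a Family of Maximal Orders}\label{sec:family}

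Suppose that $p\equiv11\pmod{12}$. Then $B_p$ has generators $i,j$ with $i^2=-1$, $j^2=-p$ and $ij=-ji$, and
\[
\R_0=\Z+\Z i+\Z\tfrac{i+j}2+\Z\tfrac{1+ij}2
\]
is a maximal order. Its Gross lattice consists of the elements $ai+wj+yij$ with $a,w,y\in\Z$ and $a\equiv w\pmod2$. Fix $u\in\Z_3$ with $u^2=-p$, and identify $\R_0\otimes\Z_3$ with $M_2(\Z_3)$ by
\[
ai+wj+yij\longmapsto\begin{pmatrix}uw&uy-a\\uy+a&-uw\end{pmatrix}.
\]
For $N=3^m$ with $m\ge1$, let $\R(p,N)$ be the maximal order which agrees with $\R_0$ away from $3$, and whose completion at $3$ is
\[
\begin{pmatrix}\Z_3&N^{-1}\Z_3\\N\Z_3&\Z_3\end{pmatrix}=\End(N^{-1}\Z_3e_1+\Z_3e_2).
\]
It is cut out of $N^{-1}\R_0$ by congruences which involve only $u\bmod N^2$, so a basis can be computed in polynomial time. Reading off the matrix entries, we see that $\R(p,N)^T$ consists of the elements
\begin{equation}\label{eq:gross}
\frac{A'i+Yij}N+wj,\qquad A'+uY\equiv0\!\!\pmod{N^2},\quad A'\equiv w\!\!\pmod2,
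\end{equation}
with $A',Y,w\in\Z$. The norm of such an element is $\bigl(A'^2+p(Y^2+N^2w^2)\bigr)/N^2$.

\begin{prop}\label{prop:count}
Let $M\equiv1\pmod{12}$ be a positive squarefree integer, let $A>0$ be even, and suppose that $D$ is an integer with
\[
N^2D=A^2+pM<p^2/4.
\]
Then $D\equiv3\pmod4$, and $p$ is inert in $L$ and prime to $D$. Every embedding of $\Omega_D$ into $\R(p,N)$ is optimal, and the number of embeddings is the number of $Z\in\Z[i]$ with $|Z|^2=M$ and $2N\mid\operatorname{Im}Z$.
\end{prop}

\begin{proof}
Reduction modulo $4$ gives $D\equiv3$. Since $0<A<p/2$, the integer $D$ is a nonzero square modulo $p$, so $-D$ is not a square. Since $3\nmid pM$, we also have $3\nmid A$.

Suppose that the vector (\ref{eq:gross}) has norm $D$. Then $A'^2\equiv A^2\pmod p$ and $|A'|<p/2$, so $A'=\pm A$. Hence $w$ is even and $Y^2+N^2w^2=M$, and we put $Z=Y+Nwi$. Since $M$ is squarefree, $Y$ and $w$ are coprime, so the vector is primitive.

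Conversely, let $Z=Y+Nwi$ have norm $M$, with $w$ even. Then
\[
(A+uY)(A-uY)=A^2+pY^2=N^2(D-pw^2).
\]
The sum of the two factors on the left is the $3$-adic unit $2A$, so exactly one of them is divisible by $N^2$. Thus exactly one choice $A'=\pm A$ satisfies the conditions in (\ref{eq:gross}).
\end{proof}

\subsection{Primes with prescribed Artin symbol}

We need to be able to find primes at random under two kinds of constraint. The first requires no hypothesis.

\begin{lemma}\label{lem:gaussian}
There is an absolute constant $c$ with the following property. Let $N=3^m$ be sufficiently large, and let $h\in\Z[i]$ be prime to $6$. In time polynomial in $m$ one can find $\pi\equiv h\pmod{2N}$ such that $|\pi|^2$ is a prime between $N^2$ and $N^c$, different from any $m$ primes given in advance.
\end{lemma}

\begin{proof}
We apply Theorem 1.4 of \cite{TZ} to the ray class group $G$ of $\Q(i)$ modulo $2N$. It states that for $x\ge N^{c}$, with $c$ a large absolute constant, the number of prime ideals of norm at most $x$ in a given class is
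\[
|G|^{-1}\bigl(\Li(x)-\theta_1\Li(x^{\beta_1})\bigr)\Bigl(1+O\bigl(e^{-c'\log x/\log N}+e^{-c'\sqrt{\log x}}\bigr)\Bigr).
\]
Here $c'>0$ is absolute, $|\theta_1|\le1$, and $\beta_1<1$ is the possible exceptional zero, which belongs to a real character of $G$. The kernel of $(\Z[i]/2N)^\times\to(\Z[i]/6)^\times$ has odd order, so every real character has conductor dividing $6$. There are only finitely many such characters, and therefore $1-\beta_1$ is bounded below.

Take $x=N^c$. The class of $(h)$ contains $\gg x/(N^2\log x)$ prime ideals of norm at most $x$, each with a generator congruent to $h$. We discard the $O(\sqrt x)$ ideals which have degree two, have norm at most $N^2$, or lie over an excluded prime. There are $O(x/N^2)$ Gaussian integers of norm at most $x$ congruent to $h$, so a random one succeeds with probability $\gg1/\log x$.
\end{proof}

\begin{lemma}\label{lem:forms}
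Assume GRH. There is an absolute constant $c$ with the following property. Let $\varphi$ be a primitive positive binary form of discriminant $-\Delta$, with ring class field $H$. Let $E$ be a quadratic or biquadratic field of absolute discriminant $D_E$ with $E\cap H=\Q$. Let $\sigma\in Gal(E/\Q)$, and put $y=(\Delta\log D_E)^c$. In time polynomial in the length of the input, one can find a vector at which $\varphi$ takes a prime value $\ell\le y$, unramified in $E$ and with Artin symbol $\sigma$. Any given set of at most $y^{1/4}$ primes can be avoided.
\end{lemma}

\begin{proof}
An odd prime not dividing $\Delta$ is represented by $\varphi$ exactly when its Frobenius lies in a certain conjugacy class of $Gal(H/\Q)$ (see \S9 of \cite{Cox}). Together with $\sigma$, this defines a conjugacy class $\mathcal C$ in $G=Gal(HE/\Q)$. Under GRH, the number of primes up to $y$ in this class is
\[
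\frac{|\mathcal C|}{|G|}\Bigl(\Li(y)+O\bigl(\sqrt y\,\log(D_{HE}\,y^{|G|})\bigr)\Bigr)
\]
(see \cite{LO} and \S1.1 of \cite{TZ}). We have $|G|\ll\sqrt\Delta\log\Delta$ and $\log D_{HE}\ll|G|\log(\Delta D_E)$. For large $c$ the count is therefore $\gg y/(\sqrt\Delta(\log y)^2)$. After reducing $\varphi$, we can sample uniformly from the $O(y/\sqrt\Delta)$ vectors with $\varphi\le y$. Each trial succeeds with probability $\gg(\log y)^{-2}$.
\end{proof}

\subsection{Solving the auxiliary equation}

Let $r(F,n)$ be the number of representations of $n$ by a form $F$, and let $r(\gen F,n)$ be Siegel's weighted average over the genus. We use Duke's theorem in the following uniform version \cite{Duke05}; see also \cite{Blomer,Waibel}. There are absolute constants $c_0,\eta>0$ such that for every primitive positive integer-valued ternary form $F$ and every squarefree $n$,
\begin{equation}\label{eq:duke}
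r(F,n)=r(\gen F,n)+O\bigl((\det F)^{c_0}n^{1/2-\eta}\bigr).
\end{equation}
We also use Landreau's inequality for the divisor function \cite{Landreau}: for an absolute constant $c_1$,
\begin{equation}\label{eq:landreau}
\tau(n)^2\ll\sum_{k\mid n,\ k\le n^{1/4}}\tau(k)^{c_1}.
\end{equation}

\begin{prop}\label{prop:solve}
Assume GRH. There is an absolute constant $\delta>0$ with the following property. Let $-D$ be a fundamental discriminant with $D$ sufficiently large and $\chi(p)\neq1$. Let $(d,Q)$ be an auxiliary pair with $d\le(\log D)^3$ and $pQ\le D^\delta$. Given an oracle for factoring, one can find $a\in\Z$ and $z\in\O$ with $da^2+4pQ|z|^2=D$ in time polynomial in $\log D$.
\end{prop}

\begin{proof}
Call an integer $a$ admissible if $da^2<D$ and $da^2\equiv D\pmod{4pQ}$, and put $M(a)=(D-da^2)/4pQ$. The admissible integers lie in $\nu=\prod_{\ell\mid pQ}\nu_\ell$ residue classes modulo $2pQ$. Each class contains $T+O(1)$ of them, where
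\[
T=\frac{\sqrt{D}}{pQ\sqrt d}\ge D^{1/4}.
\]
Let $\rho(M)$ be the number of elements of norm $M$ in $\O$, so that $\rho(M)\le2\tau(M)$. We claim that $\rho(M(a))>0$ for a proportion at least $(\log D)^{-O(1)}$ of the admissible $a$.

The first moment $\sum_a\rho(M(a))$ is $r(F,D)$, with $F$ as in (\ref{eq:F}). Siegel's formula and Lemma~\ref{lem:densities} give
\[
r(\gen F,D)=\frac{\pi\sqrt D}{dpQ}\prod_\ell\sigma_\ell
\gg\frac{\nu\sqrt D}{dpQ}\,L(1,\chi)\prod_{\ell\mid2dpQ}\Bigl(1-\frac1\ell\Bigr)
\gg\frac{\nu T}{\sqrt d\,\log D}.
\]
In the last step we used Littlewood's bound $L(1,\chi)\gg1/\log\log D$, valid under GRH \cite{Littlewood}. If $D$ is odd, we apply (\ref{eq:duke}) to $F$ and $D$. If $D$ is even, then so is $a$, and we apply it to $F(2a,z)/4$ and $D/4$. This substitution changes neither the number of representations nor Siegel's product. For small $\delta$ the error term is negligible, and so
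\begin{equation}\label{eq:first}
\sum_a\rho(M(a))\gg\frac{\nu T}{\sqrt d\,\log D}.
\end{equation}

For the second moment, fix one residue class and write $a=a_0+2pQt$. Then
\[
M(a)=-dpQt^2-da_0t+M(a_0).
\]
This polynomial in $t$ has discriminant $dD$, which is fundamental, being the product of the coprime fundamental discriminants $-d$ and $-D$. By Lemma~\ref{lem:roots} it has at most $\tau(k)$ roots modulo $k$. Thus (\ref{eq:landreau}) gives
\[
\sum_a\rho(M(a))^2\ll\nu\sum_{k\le D^{1/4}}\tau(k)^{c_1+1}\Bigl(\frac Tk+1\Bigr)\ll\nu T(\log D)^{O(1)}.
\]
Our claim follows from this, (\ref{eq:first}) and the Cauchy--Schwarz inequality.

The algorithm chooses an admissible $a$ at random, using the Chinese remainder theorem, and factors $M(a)$. It then runs through the prime powers dividing $M(a)$. At each stage it keeps one integral ideal from each ideal class of $\O$ which contains an ideal of the norm accumulated so far. The class number is at most $d$, so this takes polynomial time. If the principal class occurs at the end, lattice reduction produces a generator $z$. Otherwise the algorithm chooses a new $a$.
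\end{proof}

\subsection{Selective Orders and the Main Theorem}

We recall our notation: $p$ is an odd prime, $\R$ is a maximal order of $B_p$, and $\Omega_D$ is the order of discriminant $-D$ in $L=\Q(\sqrt{-D})$. By a randomized reduction we mean one which runs in expected polynomial time, never turns a negative instance into a positive one, and turns a positive instance into a positive one with probability at least $1/2$.

\begin{thm}\label{thm:main}
With this notation, the following hold.
\begin{compactenum}
\item The embeddings of $\Omega_D$ into $\R$ can be listed in time $(1+D/p)^{3/2}$ times a polynomial in the length of the input.
\item Fix rational numbers $1\le\alpha\le2$ and $0<\varepsilon<1$. Consider the triples $(p,\R,D)$ in which $D$ is squarefree, $p$ is inert in $L$, and
\begin{equation}\label{eq:window}
|\log D-\alpha\log p|\le(\log p)^\varepsilon.
\end{equation}
The set of such triples for which $\Omega_D$ embeds into $\R$ is NP-complete under randomized reductions.
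\item Assume GRH. There is an absolute constant $C$ such that if $-D$ is fundamental, $p$ does not split in $L$, and $\log D\ge C(\log p)^2$, then an embedding of $\Omega_D$ into $\R$ can be found in polynomial time, given oracles for factoring integers and for discrete logarithms in finite fields.
\end{compactenum}
\end{thm}

By Shor's algorithms \cite{Shor}, the procedure in (3) runs in polynomial time on a quantum computer. Before turning to the proof, we illustrate the mechanism behind (2) and draw some consequences.

\begin{example}
Let $p=167$ and $\R=\R(167,3)$. We have
\[
9\cdot687=2^2+167\cdot37\qquad\text{and}\qquad 9\cdot263=14^2+167\cdot13,
\]
and both numbers are less than $167^2/4$. The Gaussian integers of norm $37$ with imaginary part divisible by $6$ are $\pm1\pm6i$, and there are none of norm $13$. By Proposition~\ref{prop:count}, the ring of integers of $\Q(\sqrt{-687})$ has four embeddings into $\R$, while that of $\Q(\sqrt{-263})$ has none. The latter ring embeds into some other maximal order, since $167$ is inert in it, so it is selective.
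\end{example}

\begin{cor}\label{cor:main}
\leavevmode
\begin{compactenum}
\item Suppose that whenever a ring of integers $\Omega_D$ fails to embed into $\R$, this has a certificate which can be checked in polynomial time. Then the polynomial hierarchy collapses.
\item Counting the optimal embeddings of $\Omega_D$ into $\R$ is $\#\mathrm P$-hard under randomized reductions.
\item Given a supersingular elliptic curve $E/\F_p$ and a discriminant $-D$, it is NP-hard under randomized reductions to decide whether the $j$-invariant of $E$ is a root of the Hilbert class polynomial of $\Omega_D$ modulo $p$. This remains so if $\End(E)$ is given.
\end{compactenum}
\end{cor}

We prove the three parts of the theorem in three propositions, and then deduce the corollary.

\begin{prop}
Part (1) of Theorem~\ref{thm:main} holds.
\end{prop}

\begin{proof}
Let $\mathfrak P$ be the two-sided maximal ideal of $\R$ above $p$, so that $\R/\mathfrak P\cong\F_{p^2}$. A vector of norm $D$ in $\R^T$ reduces to a square root of $-D$ in this field. It therefore lies in one of at most two cosets of $\Lambda=\R^T\cap\mathfrak P$, which we can compute. Every nonzero vector of $\Lambda$ has norm at least $p$, so the Gram--Schmidt vectors of a reduced basis have length $\gg\sqrt p$. The points of a coset which have norm at most $D$ can thus be enumerated, one coordinate at a time, in $O((1+\sqrt{D/p})^3)$ steps.
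\end{proof}

For part (2), membership in NP is clear, as the certificate consists of the embedding and the factorization of $D$. For hardness we start from the problem \textsc{Partition}: given positive integers $w_1,\dots,w_n$, decide whether $\sum\epsilon_tw_t=0$ for some signs $\epsilon_t=\pm1$. This problem is NP-complete \cite{Karp}, and counting its solutions is $\#\mathrm P$-complete \cite{Simon}. So the next proposition completes the proof of (2).

\begin{prop}\label{prop:reduction}
Fix $\alpha$ and $\varepsilon$ as in the theorem. From an instance of \textsc{Partition} one can construct, in polynomial time, a triple $(p,\R(p,N),D)$ satisfying (\ref{eq:window}) in which $p$ is inert in $L$ and prime to $D$. All embeddings of $\Omega_D$ into $\R(p,N)$ are optimal, and their number is twice the number of solutions of the instance. With probability at least $1/2$, the integer $D$ is squarefree.
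\end{prop}

\begin{proof}
Choose $m\ge n$ with $3^{m-1}>\sum w_t$, and larger than a constant depending on $\alpha$ and $\varepsilon$. Put $N=3^m$ and $g=1+6i$. By Lemma~\ref{lem:gaussian} we can find
\[
\pi_t\equiv g^{w_t}\pmod{2N}\qquad(1\le t\le n)
\]
whose norms are distinct primes exceeding $N^2$. Let $M$ be the product of these norms. It is squarefree, congruent to $1$ modulo $12$, and of polynomial length.

A Gaussian integer of norm $M$ can be written in exactly one way as $Z=i^s\prod_t\pi_t'$, with $0\le s\le3$ and $\pi_t'\in\{\pi_t,\bar\pi_t\}$. Put $\epsilon_t=1$ in the first case and $\epsilon_t=-1$ in the second. Every $\pi'_t$ is congruent to $1$ modulo $2$, so $\operatorname{Im}Z$ is even exactly when $s$ is even. For even $s$, the class of $Z$ in $(\Z[i]/N)^\times/(\Z/N)^\times$ is that of $g^{\sum\epsilon_tw_t}$. By Lemma~\ref{lem:order}, $N$ divides $\operatorname{Im}Z$ exactly when $3^{m-1}$ divides $\sum\epsilon_tw_t$, that is, when this sum is zero. Hence the number of $Z$ counted in Proposition~\ref{prop:count} is twice the number of solutions of the instance.

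Next we choose $p$ and $D$. Let $b$ be the bit length of $M$, and put $P=2^{b^{\lceil2/\varepsilon\rceil}}$. Choose a multiple $X$ of $2N^2$ with
\[
M\sqrt P\le X\le P/M^2,\qquad\log X=\tfrac\alpha2\log P+O(\log M).
\]
Choose a prime $p\equiv11\pmod{12}$ uniformly in $(P,2P]$. Since $-pM\equiv1\pmod3$, the even solutions of $A^2+pM\equiv0\pmod{N^2}$ form two classes modulo $2N^2$. Choose $A$ uniformly among the $X/N^2$ such solutions in $[X,2X)$, and put $D=(A^2+pM)/N^2$. Then
\[
X^2\le N^2D\le5X^2<p^2/4.
\]
Thus Proposition~\ref{prop:count} applies. Moreover $\log D=\alpha\log p+O(\log M)$, which gives (\ref{eq:window}).

It remains to bound the probability that $r^2\mid D$ for some prime $r$, necessarily odd. No prime $r\mid M$ can occur, since it would divide $A$, and then $r^2$ would divide $pM$. Put $T=(\log P)^2$, and let $o(1)$ refer to $m\to\infty$.

First fix $p$ and consider $r\le T$. In each of the two classes write $A=A_0+2N^2t$, so that $D=D_0+4A_0t+4N^2t^2$ with $3\nmid A_0$. The condition $9\mid D$ selects one class of $t$ modulo $9$. For $r\ge5$, the condition $r^2\mid D$ selects at most two classes modulo $r^2$. These primes therefore contribute at most
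\[
\frac19+\sum_{r\ge5}\frac2{r^2}+O(TN^2/X)<\frac13.
\]

Now consider $T<r\le\sqrt D\le3X/N$. For fixed $A$ and $r\nmid M$, the integer $p$ must lie in a single class modulo $r^2N^2$. So the number of pairs $(p,A)$ which fail for such an $r$ is at most
\[
X\sum_{T<r\le3X/N}\Bigl(\frac P{r^2N^2}+1\Bigr)\ll X\Bigl(\frac P{N^2T}+\frac XN\Bigr).
\]
Our pair is uniformly distributed on a set of size $\gg PX/(N^2\log P)$. Hence these primes contribute $O(1/\log P+N\log P/M^2)=o(1)$.
\end{proof}

We come to part (3). The idea is to represent $D$ in a convenient maximal order, by an element which has many prescribed prime factors in its $j$-component. Conjugating some of those factors will carry the element into the order we want.

\begin{prop}
Part (3) of Theorem~\ref{thm:main} holds.
\end{prop}

\begin{proof}
Taking $C$ large makes $D$ as large as we please. All implied constants below are absolute and independent of $C$.

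\emph{The auxiliary order.} Since $D>8p$, the field $\Q(\sqrt{-1},\sqrt2,\sqrt{-p},\sqrt{-D})$ has degree $16$. By \cite{LO} there is a prime $d\ll(\log D)^2$ with $d\equiv7\pmod8$ and $\leg{-p}d=\leg{-D}d=1$, and we find it by trial. The quaternion algebra $(-d,-p)_\Q$ ramifies exactly at $p$ and infinity. With the factoring oracle we can compute an isomorphism between it and $\R\otimes\Q$ \cite{IRS}. This gives a subfield $K_0=\Q(\theta)$ with $\theta^2=-d$, and an element $j$ with $j^2=-p$ and $jz=\bar zj$ for $z\in K_0$.

Let $\O$ be the ring of integers of $K_0$, and compute a maximal order $\R_1$ containing $\O+\O j$ \cite{IR}. Since $(1+\theta)/2\in\O$, we have
\begin{equation}\label{eq:vectors}
a\theta+2zj\in\R_1^T,\qquad nr(a\theta+2zj)=da^2+4p|z|^2
\end{equation}
for all $a\in\Z$ and $z\in\O$.

\emph{Moving $\R$ next to $\R_1$.} The lattice $I=\R_1\R$ has left order $\R_1$ and right order $\R$. On it, $f(\beta)=nr(\beta)/nr(I)$ is a primitive positive integral form of discriminant $p^2$. We work in a reduced basis, on whose members $f$ is $O(p^2)$.

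Choose $v_1,v_2\in I$ with coordinates in $[0,d)$ which span a nondegenerate plane modulo $d$. By the Chinese remainder theorem, we may alter $v_2$ without changing it modulo $d$, so that $f(v_2)$ is prime to every prime factor of $f(v_1)$ other than $d$. The restriction of $f$ to $\Z v_1+\Z v_2$ is then primitive. Its discriminant $-\Delta$ satisfies $d\nmid\Delta$ and $\Delta\le(dp)^{O(1)}$, and in particular $4\Delta<D$.

Its ring class field $H$ is unramified outside $\Delta$. So $H$ contains neither $K_0$ nor $\Q(\sqrt{dD})$, both of which ramify at $d$. Nor does it contain $L$, for otherwise every prime factor of $D$ would divide $\Delta$, forcing $D\le4\Delta$. Lemma~\ref{lem:forms}, applied with $E=K_0L$, now yields $\beta\in I$ such that $N=f(\beta)$ is a prime other than $2$ and $p$, inert in $K_0$ and split in $L$, with
\[
\log N\ll\log p+\log\log D.
\]
The lattice $I\bar\beta/nr(I)$ is an integral left $\R_1$-ideal of norm $N$. Its right order is $\R'=\beta\R\beta^{-1}$, which agrees with $\R_1$ away from $N$. Compute an isomorphism $\R_1/N\R_1\cong M_2(\F_N)$. Since $N$ is odd, Lemma~\ref{lem:tree} provides a line $\lambda\subset\F_N^2$ such that a vector $x\in\R_1^T$ lies in $\R'^T$ if and only if $x\lambda\subset\lambda$.

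\emph{The prescribed factors.} The group $G=(\O/N)^\times/\F_N^\times$ is cyclic of order $N+1$. Using the factorization of $N^2-1$, find a generator $\gamma$ of $(\O/N)^\times$. Let $\kappa=\lceil\log_2(N+1)\rceil$.

For $0\le t<\kappa$, the elements of $\O$ whose reduction lies in $\F_N\gamma^{2^t}$ form a sublattice of index $N$. On it the norm is a primitive binary form of discriminant $-dN^2$. Its ring class field does not contain $L$, since $D$ is prime to $dN$. By Lemma~\ref{lem:forms} with $E=L$, we can find $\pi_t\in\O$, with the same class in $G$ as $\gamma^{2^t}$, such that the norms $|\pi_t|^2$ are distinct primes which split in $L$, do not divide $2dpN$, and are at most $(N\log D)^{O(1)}$.

Let $Q=\prod_t|\pi_t|^2$. Then $(d,Q)$ is an auxiliary pair, and
\[
\log(pQ)\ll(\log p+\log\log D)^2.
\]
For $C$ large this gives $pQ\le D^\delta$. By Proposition~\ref{prop:solve} we can find $a\in\Z$ and $z\in\O$ with $da^2+4pQ|z|^2=D$.

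\emph{Conjugating the factors.} For a subset $S\subset\{0,\dots,\kappa-1\}$, put
\[
u_S=\prod_{t\in S}\pi_t,\qquad
x_S=a\theta+2z\Bigl(\prod_{t\in S}\pi_t\prod_{t\notin S}\bar\pi_t\Bigr)j.
\]
By (\ref{eq:vectors}), every $x_S$ lies in $\R_1^T$ and has norm $D$. Conjugation by $v\in K_0^\times$ fixes $\theta$ and multiplies $K_0j$ on the left by $v/\bar v$. Therefore
\[
x_S=u_S\,x_\emptyset\,u_S^{-1}.
\]
The reduction of $x_\emptyset$ modulo $N$ has characteristic polynomial $X^2+D$. Since $N$ splits in $L$, it preserves some line $\lambda_0$, and so $x_S$ preserves $u_S\lambda_0$.

By Lemma~\ref{lem:tree} there is a unique element of $G$ which carries $\lambda_0$ to $\lambda$, and linear algebra finds it. One discrete logarithm writes it as the class of $\gamma^e$ with $0\le e\le N$. Let $S$ be defined by the binary expansion $e=\sum_{t\in S}2^t$. Then $u_S\lambda_0=\lambda$, so $x_S\in\R'^T$. Hence $\beta^{-1}x_S\beta$ is a vector of norm $D$ in $\R^T$, and it defines the required embedding.
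\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Given an instance of \textsc{Partition}, a verifier runs the construction of Proposition~\ref{prop:reduction} twice. For each resulting triple it asks either for a square factor of $D$, or for the factorization of a squarefree $D$ together with a certificate that there is no embedding. If the instance has no solution, both requests can always be met. If it has one, they can be met with probability at most $1/4$. Thus $\mathrm{coNP}\subset\mathrm{AM}$, and the polynomial hierarchy collapses by \cite{BHZ}. This proves (1), and (2) is immediate from the same proposition.

For (3), take a triple produced by Proposition~\ref{prop:reduction}. The curve $E_0:y^2=x^3+x$ over $\F_p$ has endomorphism ring $\R_0$, with $j$ acting as the Frobenius. Identify its $3$-adic Tate module with $\Z_3e_1+\Z_3e_2$, compatibly with \S\ref{sec:family}. Let $E$ be the quotient of $E_0$ by the cyclic subgroup of order $N$ on which the Frobenius acts as $u$. The Tate module of $E$ is $N^{-1}\Z_3e_1+\Z_3e_2$, so $\End(E)\cong\R(p,N)$. We compute $E$ in polynomial time by $m$ successive $3$-isogenies over $\F_p$, dividing each time by the subgroup of order $3$ on which the Frobenius acts as $u$.

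The prime $p$ is inert in $L$ and does not divide $D$. By Deuring's theory of reduction and lifting \cite{Deuring,EOY}, the $j$-invariant of $E$ is a root of the Hilbert class polynomial modulo $p$ if and only if $\Omega_D$ embeds optimally into $\End(E)$. This happens exactly when the instance of \textsc{Partition} has a solution.
\end{proof}

\begin{remark}
An embedding can be checked in polynomial time. So Proposition~\ref{prop:reduction} also shows that it is NP-hard to find an optimal embedding when one is promised to exist, which is the form in which the problem is posed in \cite{Arpin}.
\end{remark}

\end{document}
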